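\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\GL}{\widetilde{GL}{}^+(2,\mathbb R)}

\begin{document}

\title{Singular fibres and contractible stability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the space of Bridgeland stability conditions on a conic bundle over a curve of positive genus is connected and contractible. More generally, the singular fibres may be reduced chains of any length. For semistable elliptic surfaces over such curves we prove that the distinguished component is contractible. The method is to describe stability conditions on a singular fibre by points moving on a flat surface, and to lift these motions to the total space.
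\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The contractibility problem for surfaces}

Bridgeland~\cite{Bri} attached to a smooth projective variety $X$ a complex manifold $\Stab(X)$, whose points are the stability conditions on $D^b(X)$. This manifold was long expected to be contractible, as it is for curves \cite{Bri,Oka,Mac}. The expectation is now known to fail in general. In every dimension at least three $\Stab(X)$ can have infinitely many components \cite{Nor,OY}, and there are categories whose stability spaces have non-contractible components \cite{CHQY}. For smooth projective surfaces the problem is open.

We solve it for a class which meets every deformation family of irrational ruled surfaces. By a \emph{chain} we mean a reduced nodal curve $C_0\cup\dots\cup C_n$, $n\ge0$, with $C_j\cong\mathbb P^1$, whose dual graph is a path. The following is proved as Theorem~\ref{thm_ruled}.

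\begin{thm*}
Let $f:X\to B$ be a morphism from a smooth projective complex surface onto a smooth curve of positive genus. If every fibre is a chain, then $\Stab(X)$ is connected and contractible.
\end{thm*}

In particular, the theorem applies to the blow-up of any $\mathbb P^1$-bundle over $B$ at any number of points in distinct fibres. Equivalently, the hypothesis says that $f$ is a ruling with reduced fibres and that $-K_X$ is $f$-nef.

Let $\Stab^\dagger(X)$ be the component containing the \emph{geometric} stability conditions, for which all skyscraper sheaves are stable of the same phase. In fibre genus one we obtain the following (Theorem~\ref{thm_elliptic}).

\begin{thm*}
Let $f:X\to B$ be an elliptic surface over a curve of positive genus, all of whose singular fibres are of Kodaira type $I_n$, $n\ge1$. Then $\Stab^\dagger(X)$ is contractible.
\end{thm*}

We do not prove connectedness of $\Stab(X)$ in the elliptic case, and we do not settle the problem for arbitrary surfaces.

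\subsection{Singular fibres and configurations of points}

By Lekili--Polishchuk~\cite{LP}, the derived category of a chain with $n$ nodes is the Fukaya category of an annulus with $n$ punctures. Haiden--Katzarkov--Kontsevich~\cite{HKK} showed that flat metrics account for a union of components of the stability space of such a category. We prove that, for a chain $F\subset X$, flat metrics give \emph{all} stability conditions on the category of complexes on $X$ supported on $F$ (Theorem~\ref{thm_chain}).

The nodes of $F$ correspond to points of cone angle $2\pi$, so they can be moved without changing the metric. Such a motion fixes the central charges of a point and of a whole fibre. The space of motions is the universal cover of a configuration space, and is therefore contractible. For a cycle the annulus is replaced by a torus.

\subsection{From the fibres to the surface}

The main difficulty is to lift a path of stability conditions on a fibre to a path on $X$. An object with horizontal support might become massless along the way. Our lifting theorem, Theorem~\ref{thm_lift}, prevents this by enlarging the base whenever necessary. After each enlargement, the distance one can move is bounded below in terms of the fibres alone, so finitely many steps suffice. The argument applies to fibres of any genus. It needs neither a Bogomolov inequality nor a description of the stable objects on $X$.

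\subsection{Comparison with the work of Dutta--Vilches}

The closest earlier result is due to Dutta and Vilches~\cite{DV}. For a base of positive genus, they prove that $\Stab(X)$ is contractible when $f$ is smooth, and when all fibres are integral of arithmetic genus one. Their ruled surfaces are thus the minimal ones, of Picard rank two. We allow reducible fibres. The components of these are intersecting negative curves, which give further non-geometric stability conditions \cite{TX}. We use their theorem on $\mathbb P^1$-bundles as an input, and we follow them and \cite{LMPSZ} in restricting to fibres.

Contractibility is also known for surfaces with finite Albanese morphism \cite{FLZ}. The distinguished component is contractible for $\mathbb P^2$ \cite{Li17} and for K3 surfaces of Picard rank one \cite{BB}. Resolutions of singularities are studied by Chou~\cite{Chou}, and stability conditions on the curves $I_n$ themselves by Karube~\cite{Kar}. Takeda~\cite{Tak} proved that all stability conditions come from flat metrics when every boundary component has a stop. That hypothesis fails at our punctures.

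\section{Stability conditions on fibred surfaces}

This section is devoted to the lifting theorem. The general facts we need are listed in Subsection~\ref{sub_facts}, and restriction to fibres is treated in Subsection~\ref{sub_restrict}. In Subsection~\ref{sub_flow} we construct the flow which enlarges the base. The theorem itself is proved in Subsection~\ref{sub_lift}.

Throughout, $f:X\to B$ is a surjective morphism with connected fibres from a smooth projective complex surface to a smooth projective curve of genus at least one. All functors are derived.

\subsection{Preliminaries}\label{sub_facts}

Stability conditions $\sigma=(Z,\cP)$ are taken with respect to a lattice $\Lambda$. They satisfy the support property: $\|A\|\le c\,|Z(A)|$ for all semistable $A$ and some $c>0$. For $\Stab(X)$ the lattice is $K_{\mathrm{num}}(X)$. We write $\phi^\pm_\sigma(E)$ for the extreme phases of the Harder--Narasimhan (HN) factors $A_j$ of $E$, and $m_\sigma(E)=\sum|Z(A_j)|$ for the mass. For $W\in\Hom(\Lambda,\mathbb C)$ put
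\[
\|W\|_\sigma=\sup\{|W(A)|/|Z(A)| : A\ne0\text{ semistable}\}.
\]
We use the following standard results; see \cite{Bri,BM,Bay}, and \cite{Ike} for subadditivity.

\begin{itemize}
\item[(S1)] The map $\sigma\mapsto Z$ is a local homeomorphism from a metrizable manifold. Lifts of paths are therefore unique. If every path in a continuous family lifts, with continuously varying initial points, then the lifts form a continuous family.
\item[(S2)] Mass is subadditive in exact triangles. The functions $\phi^\pm_\sigma(E)$ and $m_\sigma(E)$ are continuous in $\sigma$, and stability of $E$ is an open condition. On a compact subset of a connected component, the ratios $m_\sigma(E)/m_\tau(E)$ are bounded independently of $E\ne0$.
\item[(S3)] There is an absolute constant $\varepsilon>0$ such that the map $W\mapsto Z+W$ on $\{\|W\|_\sigma\le\varepsilon\}$ has a continuous lift $W\mapsto\sigma+W$ through $\sigma$. The slicings of $\sigma$ and $\sigma+W$ are at distance less than $1/4$, and $m_{\sigma+W}\le2m_\sigma$.
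\item[(S4)] If $(Z,\cP)$ and $(Z,\mathcal Q)$ are stability conditions and $\mathcal Q(0,1]\subset\cP(-1,2]$, then they coincide \cite[Proposition 4.2(a)]{CP}.
\end{itemize}

\subsection{Restriction to fibres}\label{sub_restrict}

For $q\in B$ let $F_q$ be the fibre, and let $\cD_q\subset D^b(X)$ be the subcategory of objects set-theoretically supported on it. Its lattice $\Lambda_q$ is the image of $K_0(\cD_q)$ in $K_{\mathrm{num}}(X)$. Each $\Lambda_q$ contains
\[
\Lambda_0=\mathbb Z[\cO_x]+\mathbb Z[\cO_F],
\]
where $x$ is a point and $F$ is any fibre. The assumption on the genus of $B$ gives the following; see \cite{FLZ,LMPSZ} and \cite[2.16--2.18]{DV}.

\begin{itemize}
\item[(R1)] Every $\sigma\in\Stab(X)$ is invariant under tensoring with $f^*L$ for $L\in\Pic^0(B)$.
\item[(R2)] The slices $\cP(\phi)\cap\cD_q$ define a stability condition $\sigma_q$ on $\cD_q$, which depends continuously on $\sigma$. An object of $\cD_q$ has the same HN filtration for $\sigma$ and $\sigma_q$. It is stable for one if and only if it is stable for the other.
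\end{itemize}

Let $N$ be multiplication by $[\cO_F]$ on $K_{\mathrm{num}}(X)$. Then $N^2=0$, $N\Lambda_q=0$, and $[E(\pm F)]=(1\pm N)[E]$. The next lemma is a form of the Bayer property used in \cite{Li26}. We include a proof.

\begin{lem}\label{lem_bayer}
Let $\sigma=(Z,\cP)\in\Stab(X)$ and $0\ne E\in\cP(\phi)$. Then $E(F)$ and $E\otimes\cO_F$ belong to $\cP[\phi,\phi+1]$. In particular
\begin{equation}\label{eq_sign}
\mathrm{Im}\,\frac{Z(N[E])}{Z(E)}\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Let $A,A'$ be semistable with $\phi(A)>\phi(A')$, and write
\[
f_*\mathcal{H}om(A,A')=\bigoplus_j\mathcal K^j[-j].
\]
By (R1), for $L\in\Pic^0(B)$ and $j\le0$ we have
\[
H^0(\mathcal K^j\otimes L)\oplus H^1(\mathcal K^{j-1}\otimes L)=\Hom(A,A'\otimes f^*L[j])=0 .
\]
For $j<0$, the pushforward of $\mathcal K^j$ to the Jacobian therefore has zero Fourier--Mukai transform, so $\mathcal K^j=0$ \cite{Muk}. Also $\mathcal K^0$ has no sections, hence is torsion free, and $H^0(\mathcal K^0(-q))=0$. It follows that
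\[
\Hom(A,A'(-F))=0,\qquad\Hom(A,A'(F)[-1])=0 .
\]
Taking $E$ in turn as $A$ and as $A'$, we get $E(F)\in\cP[\phi,\phi+1]$ and $E(-F)\in\cP[\phi-1,\phi]$. Finally, $E\otimes\cO_F$ is the cone of $E(-F)\to E$.
\end{proof}

\subsection{Enlarging the base}\label{sub_flow}

For the usual geometric stability conditions, the flow below adds $tF$ to the polarization. Central charges of this shape also occur in Liu's construction for products \cite{Liu}.

\begin{prop}\label{prop_flow}
For every $\sigma=(Z,\cP)\in\Stab(X)$, the path
\[
Z_t=Z-it\,Z\circ N,\qquad t\ge0,
\]
lifts to a path $\sigma^t$ starting at $\sigma$. It is continuous in $(\sigma,t)$. Moreover $(\sigma^t)_q=\sigma_q$ for all $q$, and $\|Z_t\circ N\|_{\sigma^t}\le2/t$ for $t>0$.
\end{prop}

\begin{proof}
Note that $Z_t\circ N=Z\circ N$. Work on the maximal interval on which the lift exists. For a $\sigma^t$-semistable $A$ put $h=Z(N[A])/Z_t(A)$. By \eqref{eq_sign}, for $u\ge0$,
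\[
|Z_{t+u}(A)|=|1-iuh|\,|Z_t(A)|\ge|Z_t(A)| .
\]
Let $E$ have HN factors $A_j$ for $\sigma^t$. For small $u\ge0$, depending on $E$, the phase ranges of the $A_j$ stay disjoint and in the same order. Hence
\[
m_{\sigma^{t+u}}(E)=\sum m_{\sigma^{t+u}}(A_j)\ge\sum|Z_{t+u}(A_j)|\ge m_{\sigma^t}(E).
\]
By continuity, $m_{\sigma^t}(E)$ is non-decreasing in $t$.

If $c$ is a support constant for $\sigma$, then every $\sigma^t$-semistable $A$ satisfies
\[
\|A\|\le c\,m_\sigma(A)\le c\,|Z_t(A)| .
\]
By (S3) the lift can always be extended by a fixed amount, so it exists for all $t$. We also have $|Z(A)|\le m_\sigma(A)\le|Z_t(A)|$, which gives $t|Z(N[A])|\le2|Z_t(A)|$. The remaining claims follow from (S1), since $Z_t|_{\Lambda_q}$ is constant.
\end{proof}

\begin{lem}\label{lem_mass}
If $\|Z\circ N\|_\sigma\le\varepsilon$, then $m_\sigma(E\otimes\cO_F)\le3m_\sigma(E)$ for every $E\in D^b(X)$ and every fibre $F$.
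\end{lem}

\begin{proof}
Put $\tau_s=\sigma+(-sZ\circ N)$ for $0\le s\le1$. By \eqref{eq_sign}, the phase of a $\tau_s$-stable object does not increase when $s$ increases slightly. Each object has only finitely many stable factors, and these remain stable nearby. By continuity, $\phi^+_{\tau_s}(E)$ is non-increasing in $s$. Together with (S3), this shows that the slicing $\cP'$ of $\tau_1$ satisfies
\[
\cP(0,2]\subset\cP'(-1,2] .
\]
The slicing $\mathcal Q(\phi)=\cP(\phi)\otimes\cO(F)$ has central charge $Z\circ(1-N)$, which is also that of $\tau_1$. Lemma~\ref{lem_bayer} gives $\mathcal Q(0,1]\subset\cP(0,2]$, so $\mathcal Q=\cP'$ by (S4). Therefore
\[
m_\sigma(E(-F))=m_{\tau_1}(E)\le2m_\sigma(E),
\]
and the claim follows by subadditivity.
\end{proof}

\subsection{The lifting theorem}\label{sub_lift}

Call a connected component of $\Stab(\cD_q)$ \textbf{Hom-bounded} if it contains a point $\tau$ with the following property. There is $c>0$ such that
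\begin{equation}\label{eq_hombound}
\sum_k\dim\Hom(\omega_C,A[k])\le c\,m_\tau(A)
\end{equation}
for all $A\in\cD_q$ and all reduced irreducible components $C$ of $F_q$. Here $\omega_C$ is the dualizing sheaf. This is a mass--Hom bound in the spirit of \cite{HLR}. By (S2) it then holds throughout the component, with $c$ uniform on compact sets.

\begin{thm}\label{thm_lift}
Let $K$ be a compact space, $\sigma:K\to\Stab(X)$ a continuous map, and $Q\subset B$ a finite set. For $q\in Q$ let
\[
h_q:K\times[0,1]\to\Stab(\cD_q),\qquad h_q(k,0)=\sigma(k)_q,
\]
be a homotopy with values in Hom-bounded components. Assume that the central charge of $h_q(k,s)$ on $\Lambda_0$ is independent of $s$. Then $\sigma$ is homotopic to a map $\sigma'$ with $\sigma'(k)_q=h_q(k,1)$ for $q\in Q$ and $\sigma'(k)_q=\sigma(k)_q$ for $q\notin Q$.
\end{thm}

\begin{proof}
1. Let $C$ be a component of $F_q$. On classes of rank zero, $\chi(\omega_C,-)=-C\cdot c_1(-)$. These functionals vanish on $\Lambda_{q'}$ for $q'\ne q$. By Zariski's lemma, their restrictions to $\Lambda_q$ span the annihilator of $\Lambda_0$. Hence we can fix a linear map
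\[
\bigoplus_{q\in Q}\Hom(\Lambda_q/\Lambda_0,\mathbb C)\to\Hom(K_{\mathrm{num}}(X),\mathbb C),\qquad w\mapsto\widetilde w,
\]
such that $\widetilde w$ is a combination of the $\chi(\omega_C,-)$, restricts to $w_q$ on $\Lambda_q$ for $q\in Q$, and vanishes on the other $\Lambda_q$.

2. Suppose $\tau=(Z,\cP)\in\Stab(X)$ satisfies $\|Z\circ N\|_\tau\le\varepsilon$, and that $\tau_q$ lies in the compact image of $h_q$ for all $q\in Q$. For $C\subset F_q$ the natural map $\omega_C\to\omega_C(F_q)$ is zero. So $\Hom^*(\omega_C,E)$ injects into $\Hom^*(\omega_C,E\otimes\cO_{F_q})$ for every $E\in D^b(X)$. By \eqref{eq_hombound} and Lemma~\ref{lem_mass},
\[
|\chi(\omega_C,E)|\le c\,m_{\tau_q}(E\otimes\cO_{F_q})\le3c\,m_\tau(E).
\]
Thus $\|\widetilde w\|_\tau\le c'\|w\|$, where $c'$ depends on the homotopies $h_q$ but not otherwise on $\tau$.

3. Choose $0=s_0<\dots<s_r=1$ such that, on each $[s_j,s_{j+1}]$ and for all $k$, the change $w(k,s)$ of the central charges of the $h_q$ since time $s_j$ has norm at most $\varepsilon/c'$. Suppose $\sigma$ has been deformed to a family with restrictions $h_q(-,s_j)$. Apply the flow of Proposition~\ref{prop_flow} for time $2/\varepsilon$. This does not change the restrictions, and the resulting family $\tau(k)$ satisfies the hypotheses of step~2. By (S3) and (S1),
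\[
\tau(k)+\widetilde w(k,s),\qquad s\in[s_j,s_{j+1}],
\]
is defined and continuous. By uniqueness of lifts, its restriction is $h_q(k,s)$ for $q\in Q$ and is constant for $q\notin Q$. Induction on $j$ finishes the proof.
\end{proof}

\section{Chains and cycles of rational curves}

Here we study one reduced fibre $\iota:F=F_q\to X$. Subsection~\ref{sub_push} compares $D^b(F)$ with $\cD_q$, and Subsection~\ref{sub_flat} recalls the description of $D^b(F)$ by curves on a surface. For a chain, all stability conditions are found in Subsection~\ref{sub_chain}. The forgetful map is examined in Subsection~\ref{sub_forget}.

\subsection{Pushforward from a fibre}\label{sub_push}

We use the lattice $\Lambda_q$ for $D^b(F)$ as well. Since $F$ has trivial normal bundle, there are triangles
\begin{equation}\label{eq_triangle}
A[1]\to\iota^*\iota_*A\to A\to A[2]
\end{equation}
and exact sequences
\begin{equation}\label{eq_les}
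\Hom_F^{k-2}(A,A')\to\Hom_F^k(A,A')\xrightarrow{\iota_*}\Hom_X^k(\iota_*A,\iota_*A')\to\Hom_F^{k-1}(A,A').
\end{equation}
Comparisons like the following two appear in \cite{MMS,Tod,Kaw,DV}.

\begin{prop}\label{prop_push}
For $\tau=(Z,\cP)\in\Stab(D^b(F))$, the extension closures of the categories $\iota_*\cP(\phi)$ define a stability condition $\iota_*\tau$ on $\cD_q$ with central charge $Z$. The map $\tau\mapsto\iota_*\tau$ is a homeomorphism onto a union of connected components.
\end{prop}

\begin{proof}
The Hom-vanishing axiom follows from \eqref{eq_les}, and the support property is inherited. We construct HN filtrations.

Any $E\in\cD_q$ has a finite filtration whose factors are pushforwards of semistable objects. Fix one. Consider all such filtrations whose phases lie in the same range and whose total mass is no larger. By the support property, only finitely many sequences of classes and phases occur. Choose a filtration of minimal total mass and, among these, with lexicographically largest sequence of phases.

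Suppose that a factor $\iota_*A'$ is followed by $\iota_*A$ with $\phi(A)>\phi(A')$. By \eqref{eq_les}, the corresponding subquotient is $\iota_*Y$ for a triangle $A'\to Y\to A$. Replace the two factors by the pushforwards of the HN factors of $Y$. Their phases lie in $[\phi(A'),\phi(A)]$, and the total mass does not increase. If $Y\in\cP(\phi(A'))$, possibly zero, then $A$ is the shifted kernel of an epimorphism $A'\to Y$, so the mass drops. Otherwise the sequence of phases increases lexicographically. Both contradict our choice. So the phases are non-increasing, and grouping equal phases gives an HN filtration.

The functor $\iota_*$ preserves HN filtrations and kills no object, so $\tau$ is determined by $\iota_*\tau$. The map does not increase distances between slicings and it preserves central charges. Hence it is an open embedding. If $\iota_*\tau_j\to\sigma$, then for large $j$ we have $\sigma=\iota_*\tau_j+W$ with $\|W\|_{\tau_j}\le\varepsilon$. Thus $\sigma=\iota_*(\tau_j+W)$, and the image is closed.
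\end{proof}

\begin{lem}\label{lem_brick}
If $E\in\cD_q$ has $\Hom^{<0}(E,E)=0$ and $\Hom(E,E)=\mathbb C$, then $E\cong\iota_*T$ for an indecomposable $T\in D^b(F)$.
\end{lem}

\begin{proof}
Localize over $R=\cO_{B,q}$, with uniformizer $t$. Since $\cO_F=\cO_X\otimes_RR/t$, lifting $E$ to a quasi-coherent complex on $F$ amounts to giving a morphism $R/t\to R\mathrm{End}(E)$ in the homotopy category of dg $R$-algebras. By hypothesis, the subalgebra $\tau^{\le0}R\mathrm{End}(E)$ is quasi-isomorphic to $\Hom(E,E)=R/t$. This supplies the morphism. The lift has the same cohomology sheaves as $E$, so it lies in $D^b(F)$. It is indecomposable because $E$ is.
\end{proof}

\subsection{Flat surfaces}\label{sub_flat}

We use graded marked surfaces $(S,M)$ and their Fukaya categories $\cF(S)$ as in \cite{HKK}. A \emph{puncture} is a boundary circle contained in $M$.

For a chain $F=C_0\cup\dots\cup C_n$, let $S$ be an annulus with punctures $p_1,\dots,p_n$ and with one marked interval on each outer boundary circle, called $p_0$ and $p_{n+1}$. For a cycle $F$ of type $I_n$, let $S$ be a torus with punctures $p_j$, $j\in\mathbb Z/n$. In both cases the grading is a constant line field. Lekili--Polishchuk~\cite{LP} give an equivalence
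\[
D^b(F)\cong\cF(S).
\]
Line bundles on the normalization of $C_j$ correspond to the arcs crossing the cylinder between $p_j$ and $p_{j+1}$. Smooth points of $C_j$ correspond to the core of that cylinder with a rank one local system. A node corresponds to the parallel loop based at the relevant puncture.

Let $\cM(S)$ be the space of marked flat structures of this topological type and grading. The metrics have cone angle $2\pi$ at the punctures and infinite cone angle at the marked intervals. We need the following results.

\begin{itemize}
\item[(F1)] Every indecomposable object of $\cF(S)$ is a graded immersed arc, or a graded closed curve with an indecomposable local system. Moreover $K_0(\cF(S))=H_1(S,M;\mathbb Z)$ \cite[Theorems 4.3, 5.1]{HKK}. The coefficients are untwisted because the line field is orientable. This group is $\Lambda_q$.
\item[(F2)] Periods are local coordinates on $\cM(S)$. There is a homeomorphism of $\cM(S)$ onto a union of components of $\Stab(\cF(S))$, under which the central charge is the period map. The stable objects are the saddle connections and the closed geodesics with a rank one local system \cite[Theorems 2.1, 5.2, 5.3]{HKK}.
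\item[(F3)] Suppose disjoint graded arcs cut $S$ into discs, each containing exactly one unmarked boundary interval. Then the arcs generate $\cF(S)$, and the boundary paths, together with the identities, form a basis of the morphisms between them. If all boundary paths have positive degree, the arcs are the simple objects of a heart. Any assignment of central charges in the open upper half-plane to these simple objects comes from a point of $\cM(S)$ \cite[\S\S3.4, 6.1]{HKK}.
\item[(F4)] For a chain, morphisms between curves in minimal position are computed by their intersections \cite{OPS}. An interior crossing, including a self-crossing, gives non-zero non-invertible morphisms of degrees $d$ and $1-d$ in the two directions, for some $d$. A closed curve with generic rank one local system is orthogonal to any given curve which it does not cross.
\end{itemize}

\subsection{All stability conditions on a chain}\label{sub_chain}

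\begin{thm}\label{thm_chain}
If $F_q$ is a chain, then $\iota_*:\cM(S)\to\Stab(\cD_q)$ is a homeomorphism. Every component of $\Stab(\cD_q)$ is Hom-bounded.
\end{thm}

Steps 1 and 3 below extend the argument for the unpunctured annulus in \cite[Theorem 6.2]{HKK}.

\begin{proof}
Let $\sigma=(Z,\cP)\in\Stab(\cD_q)$. By (F2) and Proposition~\ref{prop_push}, the image of $\cM(S)$ is a union of components, so we are free to rotate $\sigma$.

1. The image of $H_1(S)$ in $H_1(S,M)$ is generated by the class $\delta$ of the core of the annulus. By Lemma~\ref{lem_brick} and (F1), the classes of stable objects lie in finitely many cosets of $\mathbb Z\delta$. The arguments of their central charges can therefore accumulate only in the directions $\pm Z(\delta)$. After a rotation, no semistable object has phase near an integer. The support property then bounds $\mathrm{Im}\,Z$ below by a positive constant on the non-zero objects of $\mathcal A=\cP(0,1]$.

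So $\mathcal A$ has finite length. Its simple objects form a basis of $K_0(\cD_q)=\Lambda_q$, so they are finite in number. The total length of the $\mathcal A$-cohomology of an object is bounded by a constant times its mass, which proves \eqref{eq_hombound}.

2. By Lemma~\ref{lem_brick}, the simple objects are of the form $\iota_*T_j$. Looking at the lowest non-zero degree in \eqref{eq_les}, we find
\begin{equation}\label{eq_smc}
\Hom^{<0}(T_j,T_l)=0,\qquad\dim\Hom(T_j,T_l)=\delta_{jl}.
\end{equation}
Let $\mathcal T\subset D^b(F)$ be the triangulated subcategory generated by the $T_j$. By \eqref{eq_smc}, their extension closure is the heart of a bounded t-structure on $\mathcal T$, and $\iota_*$ is t-exact.

We claim that $\mathcal T=D^b(F)$. Since the $\iota_*T_j$ generate $\cD_q$, the triangles \eqref{eq_triangle} give $\iota^*\cD_q\subset\mathcal T$. For $A\in D^b(F)$, iterating $A\to A[2]$ therefore gives triangles
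\[
A[2m-1]\to K_m\to A,\qquad K_m\in\mathcal T .
\]
Let $K'\to K_m\to K''$ be the truncation triangle with $K'\in\mathcal T^{\le-m}$ and $K''\in\mathcal T^{>-m}$. The $T_j$ are finitely many bounded complexes, so $\Hom(K',A)=0$ for large $m$. Thus $K_m\to A$ factors through $K''$. For large $m$, the pushforward of the displayed triangle is also the truncation triangle of $\iota_*K_m$ at $-m$ with respect to $\mathcal A$. Hence $\iota_*K''\to\iota_*A$ is an isomorphism, and $A\cong K''\in\mathcal T$.

Consequently the $T_j$ and $Z$ define $\tau\in\Stab(D^b(F))$ with $\iota_*\tau=\sigma$.

3. By \eqref{eq_smc} and (F4), the curves $T_j$ have no interior crossings. None of them is closed. Otherwise the same curve with a generic local system would be a non-zero object orthogonal to all the generators $T_l$. So they are disjoint embedded arcs.

Let $U$ be the union of $M$ and these arcs. Their classes form a basis of $H_1(S,M)$, so $H_*(S,U)=0$. Let $R$ be a region obtained by cutting along the arcs, and let $I$ be the union of the unmarked boundary intervals of $S$ lying in $R$. Excision and Lefschetz duality give $H^*(R,I)=0$. Thus $I$ is a single interval and $R$ is a disc. All boundary paths have positive degree by \eqref{eq_smc}. Now (F3) shows that $\tau\in\cM(S)$.
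\end{proof}

\subsection{Forgetting the punctures}\label{sub_forget}

Let $\overline S$ be obtained from $S$ by filling in all punctures in the case of a chain, and all but one in the case of a cycle. The flat metrics extend over the filled punctures. This gives a map
\[
p:\cM(S)\to\cM(\overline S).
\]
The relative homology of $\overline S$ is identified with $\Lambda_0\subset\Lambda_q$. In period coordinates, $p$ is restriction of the central charge to $\Lambda_0$.

\begin{prop}\label{prop_forget}
The map $p$ is a Serre fibration with contractible fibres. In particular, two maps from a sphere to $\cM(S)$ with the same composition with $p$ are joined by a homotopy which fixes the central charge on $\Lambda_0$.
\end{prop}

\begin{proof}
Fix a marked flat surface $Y\in\cM(\overline S)$. Its smooth part $Y^\circ$ is an open annulus or a once-punctured torus. A point of $p^{-1}(Y)$ consists of an ordered configuration of points in $Y^\circ$ and a marking, up to isotopy relative to these points, which refines the marking of $Y$. The grading gives no further choice, since homotopy classes of homotopies of line fields on $\overline S$ restrict bijectively to those on $S$.

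The identity component of the group of diffeomorphisms of the marked surface $\overline S$ is contractible. By the Birman sequence, $p^{-1}(Y)$ is therefore the universal cover of a configuration space of $Y^\circ$. The topologies agree because the positions of the points are the remaining period coordinates. These configuration spaces are connected and aspherical \cite{FN}, so the fibres are contractible. Finally, $p$ is a surjective submersion, and such a map with contractible fibres is a Serre fibration \cite{Mei}.
\end{proof}

\section{Contractibility}

We now prove the two main theorems. A manifold is contractible once it is non-empty and every map from a sphere $S^d$, $d\ge0$, extends over the disc. In both cases we push such a map into a region where it can be contracted. For ruled surfaces the region is described in Subsection~\ref{sub_split}, and the proof is completed in Subsection~\ref{sub_ruled}. Elliptic surfaces are treated in Subsection~\ref{sub_elliptic}.

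\subsection{Split stability conditions}\label{sub_split}

Assume that all fibres are chains, and let $Q$ be the set of points with reducible fibre. Contracting $C_n,\dots,C_1$ in each such fibre gives $\pi:X\to\overline X$, where $\overline X$ is a $\mathbb P^1$-bundle over $B$. Let $\mathcal G$ be the set of sheaves $\cO_C(-1)$ on the contracted curves. The blow-up formula \cite{Orl} gives
\[
D^b(X)=\langle\cN,\pi^*D^b(\overline X)\rangle,\qquad\cN=\ker\pi_*=\bigoplus_{q\in Q}\cN_q,
\]
and $\cN$ is generated by $\mathcal G$. Write $E_\cN$ for the cone of $\pi^*\pi_*E\to E$.

The sheaves in $\mathcal G$ are the simple objects of a heart in $\cN$. For $u\in\mathbb R$, let $\nu_u$ be the stability condition on $\cN$ for which they all have mass $1$ and phase $u$. Let $\pi_!$ be the left adjoint of $\pi^*$, and put
\[
\Omega_u=\{\rho\in\Stab(\overline X):\phi^-_\rho(\pi_!G)>u+1\text{ for all }G\in\mathcal G\},
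\]
with $\phi^-(0)=+\infty$. These open sets increase and exhaust $\Stab(\overline X)$ as $u\to-\infty$.

For $\rho\in\Omega_u$ there are no non-zero morphisms from $\cP_{\nu_u}(\phi)$ to $\pi^*\cP_\rho(\psi)$ when $\psi\le\phi+1$. Hence
\[
\cP(\phi)=\cP_{\nu_u}(\phi)\oplus\pi^*\cP_\rho(\phi)
\]
defines a stability condition $\nu_u\oplus\rho$ on $X$. Indeed, concatenate the HN filtrations of $\pi^*\pi_*E$ and $E_\cN$. Adjacent factors in the wrong order form a split extension and can be exchanged. The support property and continuity in $(u,\rho)$ are immediate. This is the simplest case of the gluing in \cite{CP}.

The same construction applies to $\cD_q=\langle\cN_q,\pi^*\overline\cD_q\rangle$, where $\overline\cD_q$ is the fibre category of $\overline X$. It gives open sets $\Omega_{u,q}\subset\Stab(\overline\cD_q)$, and we use the same notation for the split stability conditions.

\begin{prop}\label{prop_split}
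Let $\sigma\in\Stab(X)$. Suppose that for every $q\in Q$ we have $\sigma_q=\nu_u\oplus b_q$ with $b_q\in\Omega_{u,q}$. Then $\sigma=\nu_u\oplus\rho$ for a unique $\rho\in\Omega_u$, which depends continuously on $\sigma$.
\end{prop}

\begin{proof}
Let $E$ be $\sigma$-stable of phase $\phi$, and let $Y$ be the summand of $E_\cN$ in $\cN_q$. By Lemma~\ref{lem_bayer}, the object $E\otimes\cO_{F_q}\in\cD_q$ has phases in $[\phi,\phi+1]$. Since $\sigma_q$ is split, so does its projection to $\cN$. By the projection formula, this is
\[
Y'=\mathrm{Cone}(t:Y\to Y),
\]
where $t$ is a uniformizer at $q$.

Suppose $Y\ne0$. Since $t$ is nilpotent on $Y$, it has non-zero kernel and cokernel on each non-zero cohomology object of $Y$ for the heart of $\nu_u$. The long exact sequence gives
\[
\phi^+(Y')=\phi^+(Y)+1,\qquad\phi^-(Y')=\phi^-(Y).
\]
So $Y$ is semistable of phase $\phi$. The map $E\to Y$ is non-zero by adjunction. Hence $E$ has a non-zero map to some $G[k]$ of phase $\phi$, with $G\in\mathcal G$. By (R2), $G[k]$ is $\sigma$-stable, so $E\cong G[k]$.

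Thus every $\sigma$-stable object is either a shift of a member of $\mathcal G$ or lies in $\pi^*D^b(\overline X)$. For $A\in D^b(\overline X)$, refine the HN filtration of $\pi^*A$ to one with stable factors and apply $\pi^*\pi_*$. This deletes the factors of the first kind and keeps the others. So the HN filtration of $\pi^*A$ lies in $\pi^*D^b(\overline X)$, and $\sigma$ restricts to a stability condition $\rho$ on $\overline X$. It is continuous in $\sigma$, since phases and central charges are obtained by restriction.

We have $\rho_q=b_q$, and each $\pi_!G$ is supported on a fibre, so $\rho\in\Omega_u$. Each slice of $\nu_u\oplus\rho$ is contained in the corresponding slice of $\sigma$, and the central charges agree. The two stability conditions are therefore equal.
\end{proof}

\subsection{Ruled surfaces}\label{sub_ruled}

\begin{lem}\label{lem_far}
Let $q\in Q$ and let $\tau:S^d\to\Stab(\cD_q)$ be continuous. For all sufficiently negative $u$, there is a homotopy from $\tau$ to a map $k\mapsto\nu_u\oplus b(k)$, with $b:S^d\to\Omega_{u,q}$, which fixes the central charge on $\Lambda_0$.
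\end{lem}

\begin{proof}
Identify $\Stab(\cD_q)$ with $\cM(S)$ by Theorem~\ref{thm_chain}. The case $n=0$ of that theorem identifies $\Stab(\overline\cD_q)$ with $\Stab(\mathbb P^1)$, which is connected \cite{Oka}. Let $b_0$ be a point of it for which $\cO$ and $\cO(-1)[1]$ are stable of phase $1/2$.

Let $T_0,T_1\in D^b(F)$ be the pullbacks of these two objects. They are stable for $\nu_u\oplus b_0$ whenever this is defined. So they are parallel saddle connections, and their classes show that they join $p_0$ to $p_{n+1}$. Regard them as graded arcs in $\overline S$. They form a basis of its relative homology, so they cut it into discs as in step~3 of Theorem~\ref{thm_chain}. The boundary paths between them are the same in $S$ and in $\overline S$. By (F3), we obtain an equivalence $D^b(\mathbb P^1)\cong\cF(\overline S)$ taking $\cO,\cO(-1)[1]$ to these arcs. Since $\Stab(\cF(\overline S))=\cM(\overline S)$ by \cite[Theorem 6.2]{HKK}, this gives a homeomorphism
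\[
j:\Stab(\overline\cD_q)\to\cM(\overline S).
\]
It is independent of $u$ and compatible with central charges on $\Lambda_0$. The two arcs remain saddle connections of phase $1/2$ when the punctures are forgotten. Hence $p(\nu_u\oplus b_0)=j(b_0)$.

Put $b=j^{-1}\circ p\circ\tau$. Choose a compact path-connected set containing $b_0$ and the image of $b$. For $u$ sufficiently negative it lies in $\Omega_{u,q}$. On this set the maps $\beta\mapsto p(\nu_u\oplus\beta)$ and $j$ have the same central charge and agree at $b_0$, so they coincide by (S1). Thus $p(\nu_u\oplus b(k))=p(\tau(k))$, and Proposition~\ref{prop_forget} gives the homotopy.
\end{proof}

\begin{thm}\label{thm_ruled}
If every fibre of $f:X\to B$ is a chain, then $\Stab(X)$ is contractible.
\end{thm}

\begin{proof}
By \cite[Theorem D]{DV}, the stability space of a $\mathbb P^1$-bundle over a curve of positive genus is contractible. This applies to $\overline X$. In particular $\Stab(X)$ is non-empty.

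Let $\sigma:S^d\to\Stab(X)$ be continuous. Apply Lemma~\ref{lem_far} to each restriction $\sigma_q$, $q\in Q$, with a common value of $u$. By Theorem~\ref{thm_chain}, the resulting homotopies satisfy the hypotheses of Theorem~\ref{thm_lift}. So $\sigma$ is homotopic to a family which is split on every reducible fibre. By Proposition~\ref{prop_split}, this family is $k\mapsto\nu_u\oplus\rho(k)$ for a continuous map $\rho:S^d\to\Omega_u$.

Extend $\rho$ to a map from the disc to $\Stab(\overline X)$. Its image lies in $\Omega_{u'}$ for some $u'\le u$. Lowering $u$ to $u'$ is a homotopy of our family, and $\nu_{u'}\oplus\rho$ extends over the disc.
\end{proof}

\subsection{Semistable elliptic surfaces}\label{sub_elliptic}

\begin{thm}\label{thm_elliptic}
If every fibre of $f:X\to B$ is smooth of genus one or of type $I_n$, then $\Stab^\dagger(X)$ is contractible.
\end{thm}

\begin{proof}
1. Fix an ample class $H$. The standard geometric stability condition attached to $H$ \cite{AB} restricts on $\cD_q$ to slope stability $\tau_q^0$. Its heart consists of the sheaves supported on $F_q$, and its central charge is $-\chi+iH\cdot c_1$. Let $L_q$ be the component of $\Stab(\cD_q)$ containing $\tau_q^0$. Restriction maps $\Stab^\dagger(X)$ into $L_q$.

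If $F_q$ is smooth, then $\Stab(F_q)$ is a single $\GL$-orbit \cite{Bri}. By Proposition~\ref{prop_push}, so is $L_q$.

If $F_q$ is a cycle, build a flat torus from horizontal cylinders of circumference $1$ and heights $H\cdot C_j$, with twists chosen to match the central charge. The line bundles on the normalized components and the skyscraper sheaves all lie in its heart. Their pushforwards generate the heart of $\tau_q^0$ under extensions, so this flat structure maps to $\tau_q^0$. The group $\GL$ acts simply transitively on the space $\cM(\overline S)$ of graded flat tori with one marked point. By Propositions~\ref{prop_push} and~\ref{prop_forget}, we have $L_q=\iota_*\cM(S)$. The orbit of $\tau_q^0$ is a section of $p$. For type $I_1$ this orbit is all of $L_q$.

2. We check that $L_q$ is Hom-bounded when $F=F_q$ is reducible. It suffices to prove \eqref{eq_hombound} for $\tau_q^0$-stable sheaves $A$. The case of points is clear, so assume that $A$ is a pure one-dimensional $\cO_F$-module.

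The sheaf $\cO_F\cong\omega_F$ is stable. If $H^0(A)$ and $H^1(A)$ are both non-zero, there are non-zero maps $\cO_F\to A$ and $A\to\cO_F$, so $A\cong\cO_F$. Hence in all cases
\[
h^0(A)+h^1(A)\le|\chi(A)|+2 .
\]
For a component $C$, the sheaf $\omega_C=\cO_C(-2)$ is a subsheaf of $\cO_F$. It is also a quotient of $\cO_F(-x-y)$, for smooth points $x,y$ of $F$ lying on $C$. Using Serre duality on $X$, we get
\[
\dim\Hom(\omega_C,A)\le h^0(A)+2\,\mathrm{rk}_CA,\qquad\dim\Hom(\omega_C,A[2])\le h^1(A).
\]
The remaining group is then bounded using $\chi(\omega_C,A)=-C\cdot c_1(A)$. All these numbers are at most a constant times $|Z(A)|$.

3. Let $\sigma:S^d\to\Stab^\dagger(X)$ be continuous. For each reducible fibre, Proposition~\ref{prop_forget} deforms $\sigma_q$ into the orbit of $\tau_q^0$, fixing the central charge on $\Lambda_0$. By Theorem~\ref{thm_lift}, $\sigma$ is homotopic to a family whose restriction to every fibre lies in the corresponding orbit. By (R2), all skyscraper sheaves are stable for this family. They then have a common phase \cite[Proposition 2.9]{FLZ}, so the family is geometric. The space of geometric stability conditions on a smooth projective surface is contractible \cite{Rek}, and the family extends over the disc.
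\end{proof}

\section{Open problems and further directions}

\subsection*{Other fibres}

Theorem~\ref{thm_lift} places no restriction on the type of the fibres beyond the Hom bound. What is missing in general is a description of $\Stab(\cD_q)$. The first reduced fibre of genus zero not covered above arises by blowing up three distinct points of one fibre of a ruling.

\begin{problem}
Is $\Stab(D^b(F))$ contractible for every tree $F$ of projective lines, or for every connected nodal curve?
\end{problem}

\subsection*{Rational base}

For $B=\mathbb P^1$ the group $\Pic^0(B)$ is trivial, and we have neither restriction to fibres nor Lemma~\ref{lem_bayer} for arbitrary stability conditions.

\begin{problem}
Is $\Stab(X)$ contractible for every conic bundle over $\mathbb P^1$?
\end{problem}

\end{document}
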